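\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\G}{\mathscr G}
\newcommand{\HH}{\mathscr H}
\newcommand{\LL}{\mathscr L}
\newcommand{\RR}{\mathscr R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\wh}{\widehat}
\newcommand{\bt}{\boxtimes}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Act}{Act}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}

\title[Converse theorems for Morita equivalence]{Converse Theorems for Morita Equivalence of Inverse Semigroups}
\author{Claude}
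\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steinberg proved that strong Morita equivalence of inverse semigroups passes to their universal groupoids and $C^*$-algebras. We sharpen his theorem to a necessary and sufficient condition in two ways. First, two inverse semigroups are strongly Morita equivalent if and only if their universal groupoids are Morita equivalent as ordered groupoids, if and only if their universal $C^*$-algebras are Morita equivalent as cocommutative bialgebras. Second, their universal groupoids are Morita equivalent if and only if there is a Morita context with integer coefficients. We also show that strongly Morita equivalent inverse semigroups always have a joint inverse enlargement, which settles questions of Steinberg and of Funk, Lawson and Steinberg.
\end{abstract}
\maketitle

\section{Introduction}
An invariant is most useful when one knows exactly what it forgets. In this article we determine what is lost, up to Morita equivalence, on passing from an inverse semigroup to its universal groupoid, and what must be added to the groupoid or to the $C^*$-algebra in order to lose nothing.

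Steinberg~\cite{St} defined strong Morita equivalence of inverse semigroups by means of bimodules. His main theorem~\cite[Theorem~4.7]{St} and its corollary give the implications
\[\fbox{$S\sim T$}\ \Longrightarrow\ \fbox{$\G(S)\sim \G(T)$}\ \Longrightarrow\ \fbox{$C^*(S)\sim C^*(T)$}\]
where $\G(S)$ is Paterson's universal groupoid~\cite{Paterson} and $\sim$ stands for the appropriate kind of Morita equivalence. He observed that the first implication cannot be reversed, even for finite semilattices~\cite[Example~5.4]{St}. He also asked whether strong Morita equivalence is generated by the enlargements of Lawson~\cite{Lenl}, and expected a negative answer.

Much has since been learned about the first box. Funk, Lawson and Steinberg~\cite{FLS} showed that it amounts to equivalence of classifying toposes, and to the existence of a joint enlargement that is a regular semigroup; see also~\cite{Llocal}. They asked whether the joint enlargement can be chosen inverse, and conjectured that it can when both semilattices of idempotents are directed. Afara and Lawson~\cite{AL} described each Morita class by Rees matrix semigroups, and Uchimura~\cite{U} placed the theory in a bicategory of correspondences. The conclusion of Steinberg's theorem has been extended to $L^p$-operator algebras~\cite{CDW}. To our knowledge, no converse has appeared.

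We first strengthen the conclusion of the theorem until it is equivalent to the hypothesis (Theorem~\ref{main}). For the groupoids, the missing structure is the partial order coming from inclusion of filters. For the $C^*$-algebras, it is the comultiplication $s\mapsto s\otimes s$. In fact, $S$ and $T$ are strongly Morita equivalent as soon as their categories of Hilbert space representations are equivalent as symmetric tensor categories. Symmetry can be dispensed with if no maximal subgroup of $S$ has a finite abelian normal subgroup of even order (Theorem~\ref{nosymmetry}), but not in general. Along the way we prove that a joint inverse enlargement always exists (Theorem~\ref{joint}). Thus the conjecture of~\cite{FLS} holds without directedness, and Steinberg's question has a positive answer.

We then weaken the hypothesis of the theorem until it is equivalent to the conclusion (Theorem~\ref{integral}). The groupoids $\G(S)$ and $\G(T)$ are Morita equivalent precisely when there is a linearized Morita context, with inner products in $\ZZ S$ and $\ZZ T$. For countable semigroups, this happens precisely when $M_\infty(\ZZ S)\cong M_\infty(\ZZ T)$ as $*$-rings. Countability is assumed nowhere else, and groupoids are never assumed to be Hausdorff.

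\section{Joint enlargements}\label{s:joint}
All inverse semigroups are non-empty. We write $s^*$ for the inverse of $s$, $E(S)$ for the semilattice of idempotents and $\leq$ for the natural partial order.

\begin{Def}[Morita context~\cite{St}]
A \emph{Morita context} for $S$ and $T$ is an $S$-$T$-biset $X$ with surjections $\langle\ ,\ \rangle\colon X\times X\to S$ and $[\ ,\ ]\colon X\times X\to T$ such that
\[\begin{array}{llll}
\text{(M1)}&\langle sx,y\rangle=s\langle x,y\rangle,\qquad&\text{(M4)}&[x,yt]=[x,y]t,\\
\text{(M2)}&\langle y,x\rangle=\langle x,y\rangle^*,&\text{(M5)}&[y,x]=[x,y]^*,\\
\text{(M3)}&\langle x,x\rangle x=x,&\text{(M6)}&x[x,x]=x,\\
&&\text{(M7)}&\langle x,y\rangle z=x[y,z].
\end{array}\]
If one exists, $S$ and $T$ are \emph{strongly Morita equivalent}.
\end{Def}

By~\cite[Proposition~2.3]{St}, a Morita context also satisfies
\begin{equation}\label{basic}
\begin{aligned}
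\langle x,sy\rangle&=\langle x,y\rangle s^*,&\qquad [xt,y]&=t^*[x,y],\\
\langle xt,y\rangle&=\langle x,yt^*\rangle,& [sx,y]&=[x,s^*y].
\end{aligned}
\end{equation}
It is convenient to package these identities as a single associative law. Let $X^*=\{x^*\mid x\in X\}$ be a copy of $X$ and let $W$ be the disjoint union of
\[W_{11}=S,\qquad W_{12}=X,\qquad W_{21}=X^*,\qquad W_{22}=T.\]
Define products $W_{ij}\times W_{jk}\to W_{ik}$ by the given multiplications and actions, together with
\begin{equation}\label{linking}
xy^*=\langle x,y\rangle,\quad x^*y=[x,y],\quad x^*s=(s^*x)^*,\quad tx^*=(xt^*)^*.
\end{equation}
There are eight kinds of triple product with first factor in $S\cup X$. Four are associative because $S$ is a semigroup and $X$ is a biset. The products $sxy^*$, $xty^*$, $xy^*s$ and $xy^*z$ are associative by (M1), \eqref{basic} and (M7). The other eight kinds are dual. Declaring all remaining products to be $0$ makes $W\cup\{0\}$ a semigroup. It is regular by (M3) and (M6), and its idempotents $E(S)\cup E(T)\cup\{0\}$ commute, so it is inverse.

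A semigroup $U$ is an \emph{enlargement} of a subsemigroup $S$ if $SUS=S$ and $USU=U$. It is a \emph{joint enlargement} of $S$ and $T$ if it is an enlargement of a copy of each. The semigroup $W\cup\{0\}$ fails to be one because of its new zero. We remove the zero by inserting a sandwich matrix, and then restore the commutativity of idempotents by passing to a quotient. This is the Rees matrix technique of McAlister, as used in~\cite{AL}. For pseudogroups, which have a different notion of Morita equivalence, a joint enlargement theorem was proved in~\cite{LR}.

Recall that a regular semigroup $R$ is \emph{orthodox} if its idempotents form a subsemigroup. In that case, having the same set of inverses is a congruence $\gamma$ on $R$, and $R/\gamma$ is an inverse semigroup~\cite[Theorem~6.2.5]{Howie}.

\begin{Thm}\label{joint}
Two inverse semigroups are strongly Morita equivalent if and only if they have a joint enlargement that is an inverse semigroup.
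\end{Thm}
\begin{proof}
Sufficiency follows from~\cite[Propositions~2.2 and~2.5]{St}. For necessity, take a Morita context $X$, fix $x_0\in X$ and adjoin an identity $1$ to $W\cup\{0\}$. Put
\[p_{11}=p_{22}=1,\qquad p_{12}=x_0,\qquad p_{21}=x_0^*.\]
Then $p_{ij}^*=p_{ji}$ and $p_{ij}p_{jk}\leq p_{ik}$. Let $R$ be the set $W$ with the associative product
\[a\circ b=ap_{jk}b\in W_{il}\qquad (a\in W_{ij},\ b\in W_{kl}).\]
This extends the products already defined in $W$. In particular, $R$ is regular and contains $S$ and $T$ as subsemigroups.

In an inverse semigroup, $aqa=a$ if and only if $a\leq q^*$. Indeed, $aqa=a$ gives $a^*=a^*aqaa^*\leq q$, while $a^*\leq q$ gives $a^*=a^*aq$ and hence $a=aqa$. Therefore $a\in W_{ij}$ is idempotent in $R$ exactly when $a\leq p_{ij}$. If $a\in W_{ij}$ and $b\in W_{kl}$ are idempotent in $R$, then
\[a\circ b\leq p_{ij}p_{jk}p_{kl}\leq p_{il}.\]
So $R$ is orthodox and $U=R/\gamma$ is inverse.

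If $a,b\in S$ have the same inverses in $R$, then $a^*$ is an inverse of $b$ lying in $S$, whence $a=b$. Thus $S$ embeds in $U$. Clearly $S\circ R\circ S=S$. Each $a\in W_{ij}$ factors as $bc$ with $b\in W_{i1}$ and $c\in W_{1j}$: this is the surjectivity of $[\ ,\ ]$ if $i=j=2$, and follows from $a=aa^*a$ otherwise. Then $a=b\circ (b^*b)\circ c$, so $R\circ S\circ R=R$. Both equalities pass to $U$. The same argument applies to $T$.
\end{proof}

\begin{Rmk}
For each idempotent of the form $e=\langle x,x\rangle$, choose $x_e$ with $\langle x_e,x_e\rangle=e$. Then $x=x_e[x_e,x]$, so $|X|\leq |S||T|$. Hence $U$ is finite, or countable, whenever $S$ and $T$ are.
\end{Rmk}

\section{Actions by partial bijections}
Both the ordered groupoid and the tensor category of representations will be shown to remember a category of actions of $S$. In this section we prove that these categories determine $S$ up to strong Morita equivalence.

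We view $\wh{E(S)}$ as the set of non-empty filters of $E(S)$, including $E(S)$ itself, with the topology inherited from $\{0,1\}^{E(S)}$. The principal filter of $e$ is denoted $e\up$. If $s^*s\in\p$, then $s_\p$ denotes the germ of $s$ at $\p$; thus $s_\p=t_\p$ when $se=te$ for some $e\in\p$. These germs are the arrows of $\G(S)$, with
\[d(s_\p)=\p,\qquad r(s_\p)=s\p=\{e\mid s^*es\in\p\},\qquad t_{s\p}s_\p=(ts)_\p.\]
The sets $\{s_\p\mid \p\in V\}$, with $V$ an open set of filters containing $s^*s$, form a basis for the topology.

Order $\G(S)$ by putting $s_\p\leq s_\psi$ whenever $\p\subseteq\psi$. Since $s_\p=t_\p$ then implies $s_\psi=t_\psi$, this is a partial order. It corresponds to inclusion when germs are viewed as filters in $S$, as in~\cite{LMS}. The following properties are immediate.
\begin{enumerate}
\item[(O1)] The maps $d$ and $r$, inversion and multiplication preserve order.
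\item[(O2)] If $d(g)\subseteq\psi$, then there is a unique $g'\geq g$ with $d(g')=\psi$. The same holds for $r$.
\item[(O3)] An arrow above a unit is a unit.
\end{enumerate}

\begin{Def}[Actions]
An \emph{action} of $S$ is a set $A$ with a homomorphism from $S$ to the partial bijections of $A$, such that each point lies in the domain of some element. A \emph{morphism} is a map $f\colon A\to B$ such that, whenever $sa$ is defined, $sf(a)$ is defined and equals $f(sa)$. The resulting category is denoted $\Act(S)$.
\end{Def}

For $a\in A$, let $\p_a$ be the filter of idempotents defined at $a$. Then $\p_{sa}=s\p_a$, and $\p_a\subseteq\p_{f(a)}$ for each morphism $f$. The fibre $\G_\p=d\inv(\p)$ of $\G(S)$ is an action, with $tg=t_{r(g)}g$ defined when $t^*t\in r(g)$.

\begin{Lemma}\label{yoneda}
Evaluation at the unit $\p$ is a bijection from the morphisms $\G_\p\to A$ to the points $a\in A$ with $\p\subseteq\p_a$.
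\end{Lemma}
\begin{proof}
A morphism sending $\p$ to $a$ forces $\p\subseteq\p_a$ and must send $s_\p$ to $sa$. Conversely, suppose $\p\subseteq\p_a$. If $se=te$ with $e\in\p$, then $sa=ta$, so $s_\p\mapsto sa$ is well defined. If $t$ is defined at $s_\p$, then $s^*t^*ts\in\p$, so $t$ is defined at $sa$. Thus the map is a morphism.
\end{proof}

Let $P(S)$ be the category whose objects are the filters and whose arrows $\p\to\psi$ are the morphisms $\G_\p\to\G_\psi$. By the lemma,
\begin{equation}\label{homs}
P(S)(\p,\psi)=\{g\in\G(S)\mid d(g)=\psi,\ r(g)\supseteq\p\}.
\end{equation}
The composite of $g\colon\p\to\psi$ and $h\colon\psi\to\chi$ is $g'h$, where $g'\geq g$ and $d(g')=r(h)$.

We also need the category $L(S)$. Its objects are the idempotents, an arrow $f\to e$ is an element $s$ with $s^*s=f$ and $es=s$, and composition is multiplication. It is proved in~\cite[Section~2.2]{FLS} that $S$ and $T$ are strongly Morita equivalent if $L(S)$ and $L(T)$ have equivalent categories of presheaves. We locate $L(S)$ inside $P(S)$ by the familiar device that recovers a semilattice from the compact elements of its poset of filters.

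\begin{Prop}\label{points}
If $P(S)$ and $P(T)$ are equivalent, then $S$ and $T$ are strongly Morita equivalent.
\end{Prop}
\begin{proof}
Fix a filter $\chi$. Preorder the arrows of $P(S)$ leaving $\chi$ by $g\preceq k$ if $k$ factors through $g$. The composition rule shows that $g\preceq k$ implies $r(g)\subseteq r(k)$. Conversely, if $r(g)\subseteq r(k)$, take $g'\geq g$ with $r(g')=r(k)$. Then $k$ is the composite of $g$ and $(g')\inv k$. Hence $r$ identifies the associated poset with the poset of filters containing $\chi$, in which directed joins are unions.

An element of a poset is \emph{compact} if, whenever it is below the join of a directed set, it is below a member of that set. We claim that $\p$ is principal if and only if every arrow $g\colon\chi\to\p$ represents a compact element of the poset attached to $\chi$. If $\p=e\up$ and $g=s_\p$, then $r(g)=(ses^*)\up$ is principal, and so compact. For the converse, choose $e\in\p$ and regard the unit $\p$ as an arrow $e\up\to\p$. The filter $\p$ is the directed union of the $f\up$ with $f\in\p$ and $f\leq e$. If it is compact, it equals one of them.

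Consequently, an equivalence $P(S)\to P(T)$ restricts to an equivalence between the full subcategories of principal filters. Each germ at $f\up$ has a unique representative $s$ with $s^*s=f$, and its range contains $e\up$ exactly when $es=s$. The composite of $s\colon e\up\to f\up$ with an arrow $t$ leaving $f\up$ is $st$. So these subcategories are $L(S)^{op}$ and $L(T)^{op}$, and the result quoted from~\cite{FLS} applies.
\end{proof}

\begin{Prop}\label{actions}
If $\Act(S)$ and $\Act(T)$ are equivalent, then $S$ and $T$ are strongly Morita equivalent.
\end{Prop}
\begin{proof}
By Proposition~\ref{points}, it suffices to describe the objects isomorphic to some $\G_\p$ in categorical terms. Coproducts in $\Act(S)$ are disjoint unions. So the transitive actions are the non-initial objects that are not coproducts of two non-initial objects. If $\Gamma$ is a group of automorphisms of an action $B$, then the orbit set $B/\Gamma$ is an action. The projection $q\colon B\to B/\Gamma$ satisfies $\p_{q(b)}=\p_b$ and is universal among $\Gamma$-invariant morphisms.

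We claim that a transitive action $A$ is isomorphic to some $\G_\p$ if and only if it is not isomorphic to any $B/\Gamma$ with $B$ transitive and $\Gamma\neq 1$. Take $a\in A$ and put $\p=\p_a$. The group $\Gamma=\{u_\p\mid ua=a\}$ acts freely on $\G_\p$ by right multiplication, and it acts by automorphisms. The surjection $s_\p\mapsto sa$ has the $\Gamma$-orbits as its fibres, because $sa=ta$ gives $s_\p=t_\p(t^*s)_\p$. As $\p_{sa}=s\p$, we obtain $A\cong\G_\p/\Gamma$. This proves sufficiency.

For necessity, suppose $\G_\p\cong B/\Gamma$ with $B$ transitive, and choose $b\in B$ over the unit $\p$. Then $\p_b=\p$, so $s_\p\mapsto sb$ is a section of $B\to\G_\p$. It is surjective by transitivity. Hence $q$ is bijective and $\Gamma=1$.
\end{proof}

\section{Ordered Morita equivalence of groupoids}
For a groupoid $\G$ and a map $\sigma\colon Z\to\G^0$, let $\G[Z]$ be the groupoid with unit space $Z$ whose arrows $z\to z'$ are the triples $(z',g,z)$ with $d(g)=\sigma(z)$ and $r(g)=\sigma(z')$. It inherits any topology or order on $Z\times\G\times Z$. As in~\cite{St,Tu}, \'etale groupoids $\G$ and $\HH$ are \emph{Morita equivalent} if $\G[Z]\cong\HH[Z]$ as topological groupoids for some locally compact (not necessarily Hausdorff) space $Z$ with continuous open surjections onto $\G^0$ and $\HH^0$. We imitate this definition, with upsets in the role of open sets.

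\begin{Def}[Ordered Morita equivalence]
An \emph{ordered Morita equivalence} between $\G(S)$ and $\G(T)$ consists of a poset $Z$, order preserving surjections $\sigma\colon Z\to\wh{E(S)}$ and $\tau\colon Z\to\wh{E(T)}$ that send upsets to upsets, and a groupoid isomorphism $\G(S)[Z]\to\G(T)[Z]$ that is also an order isomorphism. It is \emph{topological} if $Z$ has a topology for which the same data form a Morita equivalence.
\end{Def}

An order of this kind has been used by Exel~\cite{Econs} to study isomorphisms of tight groupoids. The implication (1)$\Rightarrow$(2) below contains~\cite[Theorem~4.7]{St}.

\begin{Thm}\label{ordered}
The following are equivalent:
\begin{enumerate}
\item $S$ and $T$ are strongly Morita equivalent;
\item there is a topological ordered Morita equivalence between $\G(S)$ and $\G(T)$;
\item there is an ordered Morita equivalence between $\G(S)$ and $\G(T)$.
\end{enumerate}
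\end{Thm}
\begin{proof}
Assume (1) and let $U$ be a joint inverse enlargement. The set $V_S$ of filters of $E(U)$ that meet $S$ is an open upset. If $e\in E(S)$ and $f\in E(U)$, then $ef=efe\in E(S)$, and a filter containing $e$ contains $f$ if and only if it contains $ef$. It follows that $\psi\mapsto\psi\cap S$ is a homeomorphism and an order isomorphism $V_S\to\wh{E(S)}$. It also follows that two elements of $S$ have the same germ at $\psi\in V_S$ if and only if they have the same germ at $\psi\cap S$. If $u_\psi$ has both ends in $V_S$, choose $e\in\psi\cap S$ and $f\in u\psi\cap S$. Then $u_\psi=(fue)_\psi$ and $fue\in S$. Thus $\G(S)$ is the reduction of $\G(U)$ to $V_S$, as an ordered topological groupoid.

The set $V_S$ meets every orbit. Indeed, given a filter $\psi$, write some $f\in\psi$ as $usv$ with $s\in S$. Then $f=f^*f\leq (sv)^*sv$, so $(sv)_\psi$ is defined, and its range contains $ss^*$. The same statements hold for $T$.

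Let $Z=r\inv(V_S)\cap d\inv(V_T)$, an open upset of $\G(U)$, and let $\sigma$ and $\tau$ be the restrictions of $r$ and $d$. They are continuous, open and order preserving. They are surjective because $V_S$ and $V_T$ meet every orbit, and they send upsets to upsets by (O2). The mutually inverse homomorphisms
\[(z',g,z)\mapsto (z',(z')\inv gz,z),\qquad (z',h,z)\mapsto (z',z'hz\inv,z)\]
between $\G(S)[Z]$ and $\G(T)[Z]$ are continuous, and they preserve order by (O1). This gives (2), which trivially implies (3).

Assume (3). By Proposition~\ref{points}, it is enough to build a category equivalent to $P(S)$ using only the groupoid $\HH=\G(S)[Z]$ and its order. For units $z,w$, put
\[C(z,w)=\{\gamma\in\HH\mid d(\gamma)=w,\ r(\gamma)\geq z\}.\]
By \eqref{homs}, the middle coordinate defines a map $C(z,w)\to P(S)(\sigma(z),\sigma(w))$. It is onto because $\sigma$ sends upsets to upsets. By (O3), $\gamma_1$ and $\gamma_2$ have the same image if and only if $\gamma_1\gamma_2\inv\geq z$ in $\HH$.

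Now let $\gamma=(z',g,w)\in C(z,w)$ and $\lambda=(w',h,v)\in C(w,v)$. There is a unique $g'\geq g$ with $d(g')=\sigma(w')$, and there is $z''\geq z'$ with $\sigma(z'')=r(g')$. Hence some $\gamma'\geq\gamma$ has $d(\gamma')=r(\lambda)$. For any such $\gamma'$, the product $\gamma'\lambda\in C(z,v)$ maps to the composite $g'h$.

Thus the sets $C(z,w)$, modulo the relation $\gamma_1\gamma_2\inv\geq z$, form a category with object set $Z$ that is defined in terms of $\HH$ and its order. It is equivalent to $P(S)$ because $\sigma$ is onto.
\end{proof}

\section{Morita equivalence of $C^*$-bialgebras}
Let $C^*(S)$ be the enveloping $C^*$-algebra of $\CC S$. It carries the comultiplication $\Delta_S\colon C^*(S)\to C^*(S)\otimes C^*(S)$ given by $s\mapsto s\otimes s$, where $\otimes$ is the minimal tensor product. We refer to~\cite{RW} for imprimitivity bimodules and their exterior tensor products, and keep the notation $\langle\ ,\ \rangle$ and $[\ ,\ ]$ for the left and right inner products. The following is a $C^*$-version of De Commer's comonoidal Morita equivalence~\cite{DC}.

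\begin{Def}[Comultiplication]
A \emph{comultiplication} on a $C^*(S)$-$C^*(T)$ imprimitivity bimodule $M$ is a linear map $\Delta\colon M\to M\otimes M$ such that
\begin{align*}
\Delta(am)&=\Delta_S(a)\Delta(m),&\langle\Delta m,\Delta n\rangle&=\Delta_S\langle m,n\rangle,\\
\Delta(mb)&=\Delta(m)\Delta_T(b),&[\Delta m,\Delta n]&=\Delta_T[m,n]
\end{align*}
and $(\Delta\otimes1)\Delta=(1\otimes\Delta)\Delta$. It is \emph{cocommutative} if $\Theta\Delta=\Delta$. Here and below, $\Theta$ interchanges two tensor factors.
\end{Def}

Let $\Rep(S)$ be the category of non-degenerate $*$-representations of $S$ on Hilbert spaces, with bounded intertwiners as arrows. The diagonal representation on $H\otimes K$ may be degenerate. We write $H\bt K$ for its non-degenerate part, which is the closed span of the subspaces $eH\otimes eK$ with $e\in E(S)$. Then $e(H\bt K)=eH\otimes eK$, and so $(H\bt K)\bt L=H\bt(K\bt L)$ inside $H\otimes K\otimes L$.

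A \emph{tensor equivalence} $\Rep(S)\to\Rep(T)$ is a linear equivalence $F$ that preserves adjoints, together with natural unitary intertwiners $J_{H,K}\colon F(H\bt K)\to FH\bt FK$ such that
\begin{equation}\label{coherence}
(J_{H,K}\bt1)J_{H\bt K,L}=(1\bt J_{K,L})J_{H,K\bt L}.
\end{equation}
It is \emph{symmetric} if $\Theta J_{H,K}=J_{K,H}F(\Theta)$. As usual, a (symmetric) tensor equivalence has a quasi-inverse of the same kind.

\begin{Prop}\label{bimodule}
If $S$ and $T$ are strongly Morita equivalent, then some $C^*(S)$-$C^*(T)$ imprimitivity bimodule has a cocommutative comultiplication.
\end{Prop}
\begin{proof}
Let $X$ be a Morita context, and extend its inner products sesquilinearly to $\CC X$. Suppose $m$ is in the span of $x_1,\ldots,x_n\in X$. Put
\[e_i=\langle x_i,x_i\rangle,\qquad q_i=e_i\prod_{j<i}(1-e_j)\in\CC S,\qquad y_i=q_ix_i.\]
Then $\langle y_i,y_i\rangle=q_i$ and $\sum_iq_im=m$. Hence $[m,m]=\sum_i[y_i,m]^*[y_i,m]$ is positive in $C^*(T)$. For $s\in S$ we have
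\[[m,m]-[sm,sm]=[m-s^*sm,m-s^*sm]\geq0.\]
Together with \eqref{basic}, this shows that $S$ acts by adjointable operators on the Hilbert $C^*(T)$-module obtained from $\CC X$ by separation and completion. The action extends to $C^*(S)$, so $[am,am]\leq\|a\|^2[m,m]$ for $a\in\CC S$. The dual statements hold as well. Therefore $\CC X$ completes to an imprimitivity bimodule $M$~\cite[Proposition~3.12]{RW}.

Define $\Delta(x)=x\otimes x$ for $x\in X$. All the required identities hold on $X$, and hence on $\CC X$. Compatibility with $[\ ,\ ]$ makes $\Delta$ contractive, so it extends to $M$.
\end{proof}

\begin{Prop}\label{induction}
A comultiplication on a $C^*(S)$-$C^*(T)$ imprimitivity bimodule $M$ yields a tensor equivalence $\Rep(T)\to\Rep(S)$. It is symmetric if the comultiplication is cocommutative.
\end{Prop}
\begin{proof}
Put $B=C^*(T)$. Rieffel induction $FH=M\otimes_BH$ is an equivalence that preserves adjoints~\cite[Theorem~3.29]{RW}. Identify $FH\otimes FK$ with $(M\otimes M)\otimes_{B\otimes B}(H\otimes K)$, and set $J(m\otimes\zeta)=\Delta m\otimes\zeta$ for $\zeta\in H\bt K$. The axioms for $\Delta$ make $J$ an isometric intertwiner. Its range lies in $FH\bt FK$ because its domain is non-degenerate.

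The space $FH\bt FK$ is the closed span of the vectors
\[(\Delta_S\langle m,n\rangle)w\otimes\zeta=\Delta m\otimes[\Delta n,w]\zeta\]
with $w\in M\otimes M$ and $\zeta\in H\otimes K$. We may take $n=n'b$ with $b\in B$, and then $[\Delta n,w]\zeta=\Delta_T(b^*)[\Delta n',w]\zeta$ lies in $H\bt K$. So $J$ is onto. The two sides of \eqref{coherence} send $m\otimes\zeta$ to $(\Delta\otimes1)\Delta m\otimes\zeta$ and $(1\otimes\Delta)\Delta m\otimes\zeta$, which agree. Finally, $\Theta J(m\otimes\zeta)=\Theta\Delta m\otimes\Theta\zeta$, which gives the last statement.
\end{proof}

The converse is a Tannakian statement. For compact groups the corresponding result is part of the Doplicher--Roberts theorem~\cite{DR}, and the bialgebras of finite inverse monoids were studied by Vershik~\cite{V}. Our method is to recognize the permutation representations among all representations. It rests on the next lemma, due to Coecke, Pavlovic and Vicary~\cite{CPV} in finite dimensions and to Poinsot~\cite{Po} in general. We include a proof. Inner products of Hilbert spaces are written $(\xi\mid\eta)$ and are linear in $\xi$.

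\begin{Lemma}\label{frobenius}
Let $H$ be a Hilbert space and $\delta\colon H\to H\otimes H$ an isometry with
\begin{equation}\label{frob}
\Theta\delta=\delta,\qquad(\delta\otimes1)\delta=(1\otimes\delta)\delta,\qquad\delta\delta^*=(\delta^*\otimes1)(1\otimes\delta).
\end{equation}
Then the non-zero vectors $v$ with $\delta v=v\otimes v$ form an orthonormal basis.
\end{Lemma}
\begin{proof}
Two such vectors satisfy $(v\mid w)=(v\mid w)^2$, so these vectors are orthonormal. Define $L_ab=\delta^*(a\otimes b)$. The first two equations give $L_ab=L_ba$ and $L_aL_b=L_bL_a=L_{\delta^*(a\otimes b)}$. The third gives $\delta L_b=(L_b\otimes1)\delta$. Writing $a^*$ for the functional $(\,\cdot\mid a)$, we have $L_a^*=(a^*\otimes1)\delta=(1\otimes a^*)\delta$. Hence $L_a^*$ commutes with $L_b$, and the $L_a$ generate a commutative $C^*$-algebra.

If $\chi$ is a character of this algebra, then $\chi(L_a)=(a\mid v)$ for some vector $v$, and multiplicativity says that $\delta v=v\otimes v$. So a vector $a$ orthogonal to all such $v$ lies in $N=\{c\mid L_c=0\}=\bigcap_b\ker L_b$. The formula for $L_c^*$ shows that $\delta a$ is orthogonal to $N\otimes H$. On the other hand, $(L_b\otimes1)\delta a=\delta L_ba=0$ for all $b$, so $\delta a\in N\otimes H$. Thus $\delta a=0$ and $a=0$.
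\end{proof}

\begin{Prop}\label{tannaka}
A symmetric tensor equivalence $\Rep(S)\to\Rep(T)$ induces an equivalence $\Act(S)\to\Act(T)$.
\end{Prop}
\begin{proof}
Call $(H,\delta)$ a \emph{Frobenius object} if $\delta\colon H\to H\bt H$ is an isometric intertwiner satisfying \eqref{frob} with $\bt$ in place of $\otimes$. An action $A$ gives one, namely $\ell^2(A)$ with $\delta a=a\otimes a$ for $a\in A$, where $s$ acts as zero off its domain.

Every Frobenius object arises in this way. Indeed, the set $A$ of non-zero $a\in H$ with $\delta a=a\otimes a$ is orthonormal. Lemma~\ref{frobenius}, applied to each $eH$, shows that $A\cap eH$ is a basis of $eH$. By non-degeneracy, $A$ is a basis of $H$ and each of its members lies in some $eH$. Since $\delta$ is an intertwiner, $sA\subseteq A\cup\{0\}$. If $sa\neq0$, then $s^*sa$ is an element of $A$ that is not orthogonal to $a$, so $s^*sa=a$. Thus $S$ acts on $A$ by partial bijections.

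Define an arrow $(H,\delta_H)\to(K,\delta_K)$ to be an isometric intertwiner $\kappa\colon H\to H\bt K$ such that
\[(\delta_H\bt1)\kappa=(1\bt\kappa)\delta_H,\qquad(\kappa\bt1)\kappa=(1\bt\delta_K)\kappa.\]
Write $H=\ell^2(A)$ and $K=\ell^2(B)$. Expanding $\kappa a$ along the basis $A$, we see from the first equation that $\kappa a=a\otimes f(a)$ for some unit vector $f(a)$. The second equation says that $f(a)\in B$. The intertwining property says that $sf(a)=f(sa)$ whenever $sa\neq0$. Conversely, each morphism $f\colon A\to B$ gives an arrow $\kappa_f$ by this formula. So arrows correspond bijectively to morphisms of actions. The identity corresponds to $\delta_H$, and $\kappa_{gf}$ is the unique solution $\mu$ of
\[(\kappa_f\bt1)\mu=(1\bt\kappa_g)\kappa_f.\]

We have described a category equivalent to $\Act(S)$ using only composition, adjoints, $\bt$ and $\Theta$. Given a symmetric tensor equivalence $(F,J)$, the assignments $\delta\mapsto JF(\delta)$ and $\kappa\mapsto JF(\kappa)$ preserve and reflect all the equations above. By polar decomposition, each object of $\Rep(T)$ is unitarily equivalent to some $FH$. The result follows.
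\end{proof}

We can now state the sharp form of Steinberg's theorem and its corollary.

\begin{Thm}\label{main}
For inverse semigroups $S$ and $T$, the following are equivalent:
\begin{enumerate}
\item $S$ and $T$ are strongly Morita equivalent;
\item $S$ and $T$ have a joint inverse enlargement;
\item there is an ordered Morita equivalence between $\G(S)$ and $\G(T)$ (which can then be chosen topological);
\item some $C^*(S)$-$C^*(T)$ imprimitivity bimodule has a cocommutative comultiplication;
\item there is a symmetric tensor equivalence between $\Rep(S)$ and $\Rep(T)$.
\end{enumerate}
\end{Thm}
\begin{proof}
Theorems~\ref{joint} and~\ref{ordered} show that (1), (2) and (3) are equivalent. Propositions~\ref{bimodule} and~\ref{induction} give (1)$\Rightarrow$(4)$\Rightarrow$(5). Propositions~\ref{tannaka} and~\ref{actions} give (5)$\Rightarrow$(1).
\end{proof}

Symmetry cannot simply be deleted from (5). There are non-isomorphic finite groups with tensor equivalent categories of unitary representations~\cite{EG,IK}, whereas strongly Morita equivalent groups are isomorphic~\cite[Section~5]{St}. Etingof and Gelaki~\cite{EG} traced this phenomenon to abelian normal $2$-subgroups by studying $R$-matrices. We carry their strategy over to arbitrary inverse semigroups. Let $G_e$ denote the maximal subgroup at $e$. As usual, $R_{ij}$ means $R$ applied to the $i$th and $j$th tensor factors.

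\begin{Lemma}\label{rmatrix}
Let $R_{H,K}$ be unitary automorphisms of $H\bt K$, natural in $H,K\in\Rep(S)$, such that
\begin{equation}\label{requations}
R_{H\bt K,L}=R_{13}R_{23},\qquad R_{K,H}=\Theta R_{H,K}^*\Theta.
\end{equation}
For each $e\in E(S)$, there are a finite abelian normal subgroup $N$ of $G_e$ and orthogonal projections $r_g\in\CC N$ $(g\in N)$ with sum $e$, such that every $R_{H,K}$ acts on $eH\otimes eK$ as $\sum_{g\in N}g\otimes r_g$.
\end{Lemma}
\begin{proof}
Let $\Lambda=\ell^2(\G_{e\up})$. It has an orthonormal basis $\{\eps_s\mid s^*s=e\}$, with $t\eps_s=\eps_{ts}$ if $t^*t\geq ss^*$ and $t\eps_s=0$ otherwise. The subspace $e\Lambda$ is spanned by the $\eps_s$ with $s$ in $I=\{s\in eS\mid s^*s=e\}$. Being an intertwiner, $R_{H,K}$ restricts to a unitary on $eH\otimes eK$. So we can define operators $r_s^K$ on $eK$ by
\[R_{\Lambda,K}(\eps_e\otimes\eta)=\sum_{s\in I}\eps_s\otimes r_s^K\eta,\]
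and $\sum_s(r_s^K)^*r_s^K=1$. All sums of operators here converge strongly.

For $\xi\in eH$, the map $\eps_s\mapsto\eps_s\otimes s\xi$ is a bounded intertwiner $\Lambda\to\Lambda\bt H$. Naturality with respect to it gives
\[R_{13}R_{23}(\eps_e\otimes\xi\otimes\eta)=\sum_{s\in I}\eps_s\otimes s\xi\otimes r_s^K\eta.\]
Comparing coefficients of $\eps_s$, we find $(1\otimes r_s^K)R_{H,K}=s\otimes r_s^K$ on $eH\otimes eK$. Multiplying by $1\otimes(r_s^K)^*$ and summing yields
\[R_{H,K}=\sum_{s\in I}s\otimes(r_s^K)^*r_s^K.\]
The case $H=\Lambda$ shows that $r_s^K=(r_s^K)^*r_s^K$. Thus the $r_s^K$ are projections with sum $1$, and hence are mutually orthogonal. If $r_s^K\neq0$, then $s$ must be unitary on $e\Lambda$. In that case $\eps_e$ is in its range, so $ss^*=e$. We conclude that
\[R_{H,K}=\sum_{g\in G_e}g\otimes r_g^K\qquad\text{on } eH\otimes eK.\]

The second equation of \eqref{requations} now gives $R_{\Lambda,K}=\sum_hr_h^\Lambda\otimes h\inv$, and therefore
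\begin{equation}\label{slice}
r_g^K=\sum_{h\in G_e}(r_h^\Lambda\eps_e\mid\eps_g)\,h\inv.
\end{equation}
Put $\mu(h)=\|r_h^\Lambda\eps_e\|^2$. This is a probability measure on $G_e$; let $N$ be its support. By \eqref{slice}, $r_e^\Lambda=\sum_h\mu(h)h\inv$. Applying this idempotent twice to $\eps_e$ shows that $\mu*\mu=\mu$. Hence $NN\subseteq N$. Moreover, if $\mu$ attains its maximum at $g_0$, then $\mu(g_0)=\sum_h\mu(h)\mu(h\inv g_0)$ forces $\mu$ to be maximal on all of $N\inv g_0$. So $N$ is a finite subgroup.

As $r_h^\Lambda\eps_e=0$ for $h\notin N$, equation \eqref{slice} shows that $r_g^K$ is given by an element $r_g\in\CC N$ independent of $K$. The map $a\mapsto a\eps_e$ is injective on $\CC G_e$. So the $r_g$ are orthogonal projections in $\CC N$ with sum $e$, and $r_g\neq0$ exactly when $g\in N$. These $|N|$ projections form a basis of $\CC N$, whence $N$ is abelian. Finally, $R$ commutes with $k\otimes k$ for $k\in G_e$. This gives $r_{kgk\inv}=kr_gk\inv$, so $N$ is normal.
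\end{proof}

\begin{Thm}\label{nosymmetry}
Suppose that no maximal subgroup of $S$ has a finite abelian normal subgroup of even order. Then, for every inverse semigroup $T$, the following are equivalent:
\begin{enumerate}
\item $S$ and $T$ are strongly Morita equivalent;
\item some $C^*(S)$-$C^*(T)$ imprimitivity bimodule has a comultiplication;
\item $\Rep(S)$ and $\Rep(T)$ are tensor equivalent.
\end{enumerate}
\end{Thm}
\begin{proof}
Only (3)$\Rightarrow$(1) remains to be proved. Let $(F,J)\colon\Rep(S)\to\Rep(T)$ be a tensor equivalence. Define natural unitaries $c_{H,K}\colon H\bt K\to K\bt H$ by $F(c_{H,K})=J_{K,H}\inv\Theta J_{H,K}$. By \eqref{coherence}, they inherit from $\Theta$ the identities
\[c_{K,H}c_{H,K}=1,\qquad c_{H\bt K,L}=(c_{H,L}\bt1)(1\bt c_{K,L}).\]
So $R_{H,K}=\Theta c_{H,K}$ satisfies \eqref{requations}, and consequently also $R_{H,K\bt L}=R_{12}R_{13}$.

By Lemma~\ref{rmatrix} and the hypothesis, for each $e$ there is an odd integer $n_e$ such that $R^{n_e}=1$ on all the spaces $eH\otimes eK$. Hence $H\bt K$ is an orthogonal sum of eigenspaces of $R_{H,K}$ whose eigenvalues have odd order. Define $Q_{H,K}$ by replacing each eigenvalue with its unique square root of odd order. This is a natural unitary automorphism with $Q^2=R$, and $Q=R^{(n_e+1)/2}$ on $eH\otimes eK$. Since the group in Lemma~\ref{rmatrix} is abelian, $R_{12}$, $R_{13}$ and $R_{23}$ commute on $eH\otimes eK\otimes eL$. It follows that $Q_{K,H}=\Theta Q_{H,K}^*\Theta$ and
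\[(Q_{H,K}\bt1)Q_{H\bt K,L}=Q_{12}Q_{13}Q_{23}=(1\bt Q_{K,L})Q_{H,K\bt L}.\]
The latter identity and the naturality of $J$ show that $J'_{H,K}=J_{H,K}F(Q_{H,K}^*)$ satisfies \eqref{coherence}. Moreover,
\[\Theta J'_{H,K}=J_{K,H}F(\Theta R_{H,K}Q_{H,K}^*)=J_{K,H}F(\Theta Q_{H,K})=J'_{K,H}F(\Theta).\]
Thus $(F,J')$ is symmetric, and Theorem~\ref{main} applies.
\end{proof}

The hypothesis holds whenever the maximal subgroups of $S$ are torsion-free. This covers polycyclic monoids, graph inverse semigroups and free inverse monoids.

\begin{Rmk}
One cannot use the reduced algebra in place of $C^*(S)$ here, because it need not carry the comultiplication. Let $G$ be a non-amenable group and $S=G\cup\{e,f,0\}$, where $e$ and $f$ are idempotents fixed by $G$ on both sides and $ef=fe=0$. Then $C_r^*(S)\cong C_r^*(G)\oplus\CC^3$. Two of its characters restrict on $S$ to the indicator functions of $G\cup\{e\}$ and $G\cup\{f\}$. A comultiplication would make their pointwise product, the indicator function of $G$, a character of $C_r^*(S)$. The trivial representation of $G$ would then extend to $C_r^*(G)$, which is impossible.
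\end{Rmk}

\section{Integral Morita contexts}
We now forget the order and find the exact hypothesis under which the universal groupoids are Morita equivalent.

\begin{Def}[Integral Morita context]\label{intdef}
An \emph{integral Morita context} for $S$ and $T$ is a $\ZZ S$-$\ZZ T$-bimodule $M$ with biadditive maps $\langle\ ,\ \rangle\colon M\times M\to\ZZ S$ and $[\ ,\ ]\colon M\times M\to\ZZ T$ such that:
\begin{enumerate}
\item (M1), (M2), (M4), (M5) and (M7) hold;
\item the values of the two maps span $\ZZ S$ and $\ZZ T$;
\item $M$ is spanned by the elements $x$ with $\langle x,x\rangle x=x$.
\end{enumerate}
\end{Def}

If $X$ is a Morita context, then $\ZZ X$ is an integral one.

An \'etale groupoid $\G$ is \emph{ample} if its unit space is locally compact, Hausdorff and totally disconnected. Its ring $\ZZ\G$ is spanned by the indicator functions $1_B$ of compact open bisections, with convolution as product and $f^*(g)=f(g\inv)$. This ring has local units. By~\cite[Theorem~6.3]{Salg}, sending $s$ to the indicator function of its set of germs gives an isomorphism $\ZZ S\cong\ZZ\G(S)$, which plainly preserves $*$. For Hausdorff groupoids, the first part of the next lemma is due to Steinberg~\cite{Sproj}, following work on Leavitt path algebras in~\cite{JS,Car}.

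\begin{Lemma}\label{partialisometries}
Let $\G$ be an ample groupoid.
\begin{enumerate}
\item Each projection in $\ZZ\G$ is $1_K$ for a compact open set $K\subseteq\G^0$.
\item If $u\in\ZZ\G$, $u^*u=1_K$ and $\p\in K$, then $u1_N=\pm1_B$ for some compact open neighborhood $N$ of $\p$ and some compact open bisection $B$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $p$ be a projection and $\p$ a unit. Then
\[p(\p)=\sum_{d(g)=\p}p(g)^2\geq p(\p)^2\geq p(\p).\]
So $p(\p)\in\{0,1\}$ and $p$ vanishes off $\G^0$. Hence $p(\p)=\sum_{d(g)=\p}p(g)$. For any element of $\ZZ\G$, this sum is a locally constant function of $\p$ with compact support, as one checks on each $1_B$. This proves (1).

For (2), we have $\sum_{d(g)=\p}u(g)^2=1$. So $u$ has just one non-zero value on $d\inv(\p)$, and it is $\pm1$. Write $u=\sum_in_i1_{B_i}$. Choose a compact open neighborhood $N$ of $\p$ that misses $d(B_i)$ whenever $\p\notin d(B_i)$, and lies in $d(B_i\cap B_j)$ whenever $\p\in d(B_i\cap B_j)$. Group the $B_i$ with $\p\in d(B_i)$ according to their arrow $g$ with domain $\p$, and let $B_g$ be one member of each group. Then $u1_N=\sum_gu(g)1_{B_gN}$, which has the required form.
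\end{proof}

We shall use the bimodule form of Morita equivalence~\cite[Proposition~2.29]{Tu}, expressed through the linking groupoid as in~\cite{CS}. It says that \'etale groupoids $\G$ and $\HH$ are Morita equivalent if and only if there is an \'etale groupoid $\LL$ with unit space the topological sum $\G^0\sqcup\HH^0$, such that each summand meets every orbit and the two reductions are $\G$ and $\HH$. We write $M_\infty(A)$ for the ring of $\NN\times\NN$ matrices over $A$ with finitely many non-zero entries.

\begin{Thm}\label{integral}
For inverse semigroups $S$ and $T$, the following are equivalent:
\begin{enumerate}
\item $\G(S)$ and $\G(T)$ are Morita equivalent;
\item there is an integral Morita context for $S$ and $T$.
\end{enumerate}
If $S$ and $T$ are countable, these are also equivalent to:
\begin{enumerate}
\item[(3)] $M_\infty(\ZZ S)\cong M_\infty(\ZZ T)$ as $*$-rings.
\end{enumerate}
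\end{Thm}
\begin{proof}
Put $\G=\G(S)$, $\HH=\G(T)$ and $Y=\G^0\sqcup\HH^0$. Identify $\ZZ S$ with $\ZZ\G$ and $\ZZ T$ with $\ZZ\HH$.

Assume (1) and let $\LL$ be a linking groupoid. Let $M\subseteq\ZZ\LL$ be spanned by the $1_B$ with $B$ a compact open bisection, $r(B)\subseteq\G^0$ and $d(B)\subseteq\HH^0$. Put $\langle x,y\rangle=xy^*$ and $[x,y]=x^*y$. Conditions (1) and (3) of Definition~\ref{intdef} are clear. Since $\HH^0$ meets every orbit, each compact open $K\subseteq\G^0$ is a finite disjoint union of ranges of such bisections $B_i$. Then $1_K=\sum_i\langle1_{B_i},1_{B_i}\rangle$. So the values of $\langle\ ,\ \rangle$ span an ideal containing every $1_K$, and this ideal is $\ZZ\G$. The case of $[\ ,\ ]$ is dual. This proves (2).

Assume (2). We first check \eqref{basic}. Its first line is immediate from the axioms. Next,
\[\langle xt,y\rangle z=xt[y,z]=x[yt^*,z]=\langle x,yt^*\rangle z\]
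for all $z\in M$. An element $a\in\ZZ S$ with $aM=0$ satisfies $a\ZZ S=0$ by (M1), and so is zero. Hence $\langle xt,y\rangle=\langle x,yt^*\rangle$, and the remaining identity is dual. As in Section~\ref{s:joint}, the formulas \eqref{linking} now make $\ZZ S\oplus M\oplus M^*\oplus\ZZ T$ a $*$-ring.

Let $\mathscr W$ be the set of elements $w$ that lie in one of the four summands and satisfy $ww^*w=w$. For such $w$, both $w^*w$ and $ww^*$ are projections in $\ZZ S$ or $\ZZ T$. By Lemma~\ref{partialisometries}, all these projections are indicator functions of compact open subsets of $Y$, and so they commute. Hence $\mathscr W$ is closed under multiplication. An idempotent $w\in\mathscr W$ equals $(ww^*)(w^*w)$ and is thus a projection. So $\mathscr W$ is an inverse semigroup.

The map $p\mapsto wpw^*$ is an isomorphism from the Boolean algebra of projections below $w^*w$ to that of projections below $ww^*$. By Stone duality, these maps give an action of the inverse semigroup $\mathscr W/\{\pm1\}$ on $Y$ by partial homeomorphisms. Let $\LL$ be its groupoid of germs~\cite[Section~4]{Ecomb}. This is an \'etale groupoid with unit space $Y$, in which $w$ and $w'$ have the same germ at $\p$ when $wp=\pm w'p$ for some projection $p\in\mathscr W$ with $p(\p)=1$.

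An arrow of $\LL$ with both ends in $\G^0$ is a germ of an element of $\mathscr W\cap\ZZ\G$. By Lemma~\ref{partialisometries}(2), it is a germ of some $1_B$. Moreover, $1_B$ and $1_C$ have the same germ at $\p$ exactly when $B$ and $C$ contain the same arrow with domain $\p$. Since $1_B1_C=1_{BC}$ and the compact open bisections form a basis, the reduction of $\LL$ to $\G^0$ is $\G$ as a topological groupoid. Likewise, the reduction to $\HH^0$ is $\HH$.

Let $\p\in\G^0$. If $(xx^*)(\p)=0$ for all $x\in\mathscr W\cap M$, then each $xy^*=(xx^*)(xy^*)$ with $x,y\in\mathscr W\cap M$ vanishes at $\p$. This is impossible, as these elements span $\ZZ\G$. So some germ joins $\p$ to $\HH^0$. Dually, each point of $\HH^0$ is joined to $\G^0$. Thus $\LL$ is a linking groupoid and (1) holds.

We turn to (3). Let $\RR=\NN\times\NN$ be the discrete pair groupoid, so that $M_\infty(\ZZ\G)=\ZZ(\G\times\RR)$. The argument above recovers any ample groupoid from its $*$-ring, as the groupoid of germs of partial isometries modulo sign. So (3) is equivalent to $\G\times\RR\cong\HH\times\RR$. This implies (1), because $\G\times\RR=\G[\G^0\times\NN]$.

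The converse is the stabilization theorem of Carlsen, Ruiz and Sims~\cite[Theorem~2.1]{CRS}, of which we give a short proof. Let $\LL$ be a linking groupoid. For clopen subsets of $Y\times\NN$, write $C\approx D$ if some open bisection of $\LL\times\RR$ has domain $C$ and range $D$. Since $S$ is countable, $\G^0$ is a countable disjoint union of domains of compact open bisections $B_n$ with $r(B_n)\subseteq\HH^0$. Choose a bijection $\beta\colon\NN\times\NN\to\NN$. Moving $d(B_n)\times\{k\}$ to $r(B_n)\times\{\beta(n,k)\}$ shows that $\G^0\times\NN\approx C$ for a clopen set $C\subseteq\HH^0\times\NN$. Splitting $\NN$ into two infinite sets then gives $(\G^0\times\NN)\cup C\approx C$. Adding the complement of $C$ in $\HH^0\times\NN$, we obtain $Y\times\NN\approx\HH^0\times\NN$. By symmetry, $Y\times\NN\approx\G^0\times\NN$. Conjugation by a bisection from $\G^0\times\NN$ onto $\HH^0\times\NN$ is the required isomorphism.
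\end{proof}

\begin{Example}[Finite semilattices]
If $E$ is a finite semilattice, then $\G(E)$ consists of $|E|$ units, so $\ZZ E\cong\ZZ^{|E|}$ as a $*$-ring. Hence $\ZZ^n$ is an integral Morita context for any two semilattices of order $n$. The order on $\G(E)$, on the other hand, is opposite to the order on $E$ and so recovers $E$. This accounts for~\cite[Example~5.4]{St}.
\end{Example}

\section{Conclusion}
The strong Morita class of an inverse semigroup is exactly the ordered Morita class of its universal groupoid, and exactly the Morita class of its cocommutative $C^*$-bialgebra. Forgetting the order on the groupoid corresponds to allowing integer coefficients in a Morita context. Any two members of a strong Morita class sit inside a common inverse enlargement.

Two questions remain. We do not know whether Theorem~\ref{integral} stays true if condition (3) is dropped from Definition~\ref{intdef}. We also have not classified the inverse semigroups $T$ for which $\Rep(T)$ is tensor equivalent to $\Rep(S)$ when the hypothesis of Theorem~\ref{nosymmetry} fails; for finite groups, the corresponding classification is in~\cite{EG}.

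\end{document}
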